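# Critical temperature and pseudogap of the dilute attractive Hubbard model in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamical mean-field equations of the attractive Hubbard model on the Bethe lattice at low density $n$, with error bounds and without approximating the impurity problem. For every attraction $U$ larger than the half bandwidth $D$, the critical temperature behaves as $\gamma_c(U)/\ln(1/n)$, and not as a power of $n$. We determine $\gamma_c(U)$, the critical density up to a relative error of order $n$ times logarithms, and the order parameter. A pseudogap appears above the critical temperature precisely when $U$ exceeds $U_{\rm pg}\simeq1.96D$, which is also where $\gamma_c$ is largest. The occupied part of the spectrum is obtained explicitly in both phases.

## I. Introduction

Cold Fermi gases can be tuned from Cooper pairing to the condensation of bound molecules, and photoemission experiments indicate that a pairing gap survives above the critical temperature $T_c$ [1]. In an optical lattice this problem is described by the attractive Hubbard model, where the filling is an additional parameter.

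In infinite dimensions the model is governed by dynamical mean-field theory (DMFT) [2], and many numerical solutions have been reported [3–9]. Koga and Werner [10] mapped out the finite-temperature phase diagram by quantum Monte Carlo. They described the dilute limit by $T_c\sim n^\alpha$ with $\alpha=0.2$–$0.3$. At $n=0.125$ they found that a dip in the density of states sets in near $U=2D$, close to the maximum of $T_c$.

Less is known analytically. For $U\to\infty$, DMFT reduces to the mean-field theory of hard-core bosons [4,11],
$$T_c=\frac{D^2}{2U}\,\frac{1-2n}{\ln[(1-n)/n]},\tag{1}$$
which already contains a logarithm. Keller, Metzner and Schollwöck [4] pointed out that uncondensed pairs do not move in DMFT. At finite $U$, the two-body threshold was discussed in Ref. [7] and the dilute ground state in Ref. [9], and the $T$-matrix approximation was studied in Ref. [12]. We know of no controlled determination of the dilute $T_c$ or of the pseudogap boundary at finite coupling.

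Here we obtain both. Our equation for the density counts fermions and pairs in the manner of Beth and Uhlenbeck and of Nozières and Schmitt-Rink [13]. We prove that it holds for every low-density solution of the DMFT equations, normal or superfluid, down to temperatures far below $T_c$.

Section II defines the problem and states the basic estimate. Section III determines where the superfluid exists, and Sec. IV treats the spectrum. Section V is a summary. The basic estimate is proved in the Appendix.

## II. Model and Method

The Hamiltonian is
$$\mathcal H=-\sum_{ij,\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}-U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad U>0,$$
on the Bethe lattice of infinite coordination. We set $D=1$, so that $\rho(\epsilon)=(2/\pi)\sqrt{1-\epsilon^2}$, and write $t=1/2$ and $\beta=1/T$. As in Ref. [10], $n$ is the density per spin.

For the impurity site let $\Psi=(c_\uparrow,c_\downarrow^\dagger)^T$, $P=c_\uparrow c_\downarrow$ and $\hat G(\tau)=\langle T_\tau\Psi(\tau)\Psi^\dagger(0)\rangle$. We write $G=\hat G_{11}$ and $F=\hat G_{12}$, so that $n=G(\beta^-)$ and $\Delta=\langle P\rangle=F(0^+)$. We consider homogeneous singlet states in the real gauge:
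$$\hat G(\tau)=\int k_\tau(\omega)\,d\hat A(\omega),\qquad k_\tau(\omega)=\frac{e^{-\tau\omega}}{1+e^{-\beta\omega}}.\tag{2}$$
Here $\hat A$ is a real positive matrix measure whose total mass is the unit matrix, and $\hat A(-\omega)=\sigma_y\hat A(\omega)\sigma_y$. At Matsubara frequencies, $\hat G(i\nu)=\int d\hat A/(\omega-i\nu)$.

The impurity has the interaction $-Un_\uparrow n_\downarrow$ and the bare propagator
$$\hat{\mathcal G}^{-1}(i\nu)=-i\nu-\mu\sigma_z+h\sigma_x-t^2\sigma_z\hat G(i\nu)\sigma_z .\tag{3}$$
The auxiliary field $h$ corresponds to a term $-h(P+P^\dagger)$ and vanishes unless stated otherwise. A *solution* is a pair $(\mu,\hat G)$ for which the exact impurity Green's function equals $\hat G$. It is *normal* if $F\equiv0$ and *superfluid* otherwise. We define $T_c(n)$ as the supremum of the temperatures at which a superfluid solution of density $n$ exists.

We repeatedly expand in a change of the bath. Starting from a reference impurity with a finite bath,
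$$\langle X\rangle=\langle T_\tau Xe^{W}\rangle_{\rm ref}\big/\langle T_\tau e^{W}\rangle_{\rm ref},\tag{4}$$
where $W$ is the change of the hybridization and of $h$, integrated against bilinears of impurity operators. By Hölder's inequality for traces, a time-ordered thermal average of operators of norm at most one has modulus at most one. If the change is bounded by $y$, the $k$th-order terms in Eq. (4) are therefore bounded by $[C(\beta+\beta^2)y]^k/k!$, for every $U$, $\mu$ and reference bath. Impurity averages are thus uniformly continuous in $\hat G$, and they are defined for a general $\hat A$ as limits over finite baths.

Two different two-body energies will appear. The first is that of a pair with zero total momentum. For $\mu<-1$ and $\xi=\epsilon-\mu$, define
$$\Pi(\mu)=\int\frac{\rho(\epsilon)\,d\epsilon}{2\xi}=|\mu|-\sqrt{\mu^2-1}.$$
Such a pair is bound for $U>1$. Its energy is $2\mu_0$, where $U\Pi(\mu_0)=1$, that is,
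$$\mu_0=-\tfrac12(U+U^{-1}).$$

The second is that of a local pair, which is bound by the interaction on a single site. Define
$$J(E)=\iint\frac{\rho(\epsilon)\rho(\epsilon')}{E+\epsilon+\epsilon'}\,d\epsilon\,d\epsilon' .$$
Elementary integration gives $J(2)=4-32/(3\pi)$ and $J'(2^+)=2-8/\pi$. A local pair exists for $U>U_{\rm loc}=1/J(2)\simeq1.654$, and its binding energy $B$ solves $UJ(2+B)=1$. Its double occupancy $\zeta$ and momentum profile $w$ are
$$\zeta=-\frac1{U^2J'(2+B)},\qquad w(\epsilon)=U^2\zeta\int\frac{\rho(\epsilon')\,d\epsilon'}{(2+B+\epsilon+\epsilon')^2},$$
so that $\int\rho w=1$. For $U\le U_{\rm loc}$ we put $B=\zeta=w=0$. The activation energies of a fermion and of a local pair are
$$a=-1-\mu,\qquad b=2a-B .$$

Let $\Lambda=1+\beta+\ln(1/n)$. The symbol $\tilde O(y)$ denotes a quantity bounded by $C\Lambda^Cy$. The positive constants $c$ and $C$ depend only on $U$ and may change from line to line.

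**Proposition.** *Fix $U>0$ and a constant $\beta_0>0$, on which $c$ and $C$ may also depend. Let $n$ be sufficiently small, $\beta_0\le\beta\le n^{-c}$ and $|h|\le(U+1)\sqrt n$. Put $m=h+U\Delta$. Every solution of density $n$ satisfies $e^{-\beta a}=\tilde O(n)$, $G(\tau)=\int\rho\,k_\tau(\xi)\,d\epsilon+\tilde O(n)$, and*
$$\Delta=m\,\Pi(\mu)+\tilde O(n|\Delta|+n|h|).\tag{5}$$
*If $\Delta=h=0$, then $F\equiv0$. For $0\le x\le\beta$,*
$$G(\beta-x)=\int d\epsilon\,\rho(\epsilon)\Big[e^{-\beta\xi}e^{x\xi}+w(\epsilon)e^{-\beta b}e^{x(b-\xi)}+\frac{m^2}{4\xi^2}e^{-x\xi}\Big]+\tilde O(n^{2-x/\beta}).\tag{6}$$

Setting $x=0$ gives the equation of state,
$$n=n_{\rm th}(\mu,T)+m^2S(\mu)+\tilde O(n^2),\tag{7}$$
where
$$n_{\rm th}=\int\rho\,e^{-\beta\xi}d\epsilon+\theta\,e^{-\beta b},\qquad S=\int\frac{\rho\,d\epsilon}{4\xi^2}.$$
Here $\theta=1$ for $U>U_{\rm loc}$, and $\theta=0$ otherwise.

## III. Stability of the dilute superfluid

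For $U>1$, the activation energies at $\mu=\mu_0$ are
$$a_0=\frac{(U-1)^2}{2U},\qquad b_0=2a_0-B .$$
Both are positive: convexity gives $J(-2\mu_0)<\Pi(\mu_0)=1/U$, and hence $2+B<-2\mu_0$. We define the critical density
$$n_c(T)=\int\rho(\epsilon)\,e^{-(\epsilon-\mu_0)/T}d\epsilon+\theta\,e^{-b_0/T}.\tag{8}$$

**Theorem 1.** *Fix $U>0$. Let $n$ be sufficiently small and $T\ge n^c$.*

*(i) If $U\le1$, every solution is normal.*

*(ii) If $U>1$, every superfluid solution has $\mu=\mu_0+\tilde O(n)$ and*
$$\Delta^2=(1-U^{-2})\,[\,n-n_c(T)\,]+\tilde O(n^2).\tag{9}$$

*(iii) If $U>1$ and $n-n_c(T)\ge C\Lambda^Cn^2$, a superfluid solution exists.*

*Proof.* First consider high temperatures, and apply Eq. (4) with the isolated site as reference. Every contribution to $F$ contains an anomalous hybridization, so $\sup|F|\le C\beta^2\sup|F|$ for small $\beta$. All solutions are therefore normal for $\beta$ below an absolute constant $\beta_0$. For $\beta\ge\beta_0$ we use the Proposition.

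A superfluid solution has $\Delta\ne0$, so Eq. (5) gives $U\Pi(\mu)=1+\tilde O(n)$. The bound $e^{-\beta a}=\tilde O(n)$ implies $a\ge T$, and hence $\Pi\le1-c\sqrt T$. For $U\le1$ these two relations are incompatible, which proves (i).

For $U>1$, the identity $\mu=-(\Pi+\Pi^{-1})/2$ gives $\mu=\mu_0+\tilde O(n)$. Since $S(\mu_0)=\Pi'(\mu_0)/2=1/(U^2-1)$, Eq. (7) becomes Eq. (9). This proves (ii).

For (iii), we use a field that depends on the order parameter to exclude the normal fixed point. Put
$$n_0=n-n_c(T),\qquad C_1=(1+4/a_0)^2,\qquad \eta=\sqrt{n_0/4C_1}.$$
Let $H(\Delta)$ equal $(U+1)\sqrt n$ for $\Delta\le\eta/2$, vanish for $\Delta\ge\eta$, and be linear in between.

Given $(\hat G,\mu)$, solve the impurity problem (3) with $h=H(F(0^+))$. Call its Green's function $\hat G'$ and its density $n'$. Let $\mu'$ be the point of $[-M,M]$ closest to $\mu+n-n'$.

The impurity Hamiltonian differs from $-\mu(n_\uparrow+n_\downarrow)+H_{\rm bath}$ by an operator whose norm is bounded independently of the bath. By convexity of $\ln Z$ in $\mu$, the density $n'$ therefore tends to $0$ and $1$ as $\mu\to\mp\infty$, uniformly in the bath. We choose $M$ so large that $n'<n$ at $\mu=-M$ and $n'>n$ at $\mu=M$.

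The diagonal second moments of $\hat A'$ are at most $2(M+U+|h|+t)^2$. The functions (2) that obey this bound, taken at the largest $|h|$, form a convex set that is compact in the supremum norm. The map $(\hat G,\mu)\mapsto(\hat G',\mu')$ is continuous, so Schauder's theorem gives a fixed point. It is a solution of density $n$ in the field $h=H(\Delta)$.

Suppose that $\Delta<\eta$, so that $h>0$. Using $|\Delta|\le\sqrt n$, we find $m>0$ and $|\Delta|+h\le(U+2)m$ in both ranges $\Delta\le\eta/2$ and $\Delta>\eta/2$. Equation (5) then gives
$$\Delta=m[\Pi+\tilde O(n)],\qquad 0<h=m[1-U\Pi+\tilde O(n)].$$
Hence $\mu\le\mu_0+\tilde O(n)$, and Eq. (7) implies $m^2S\ge n_0/2$. Since $a\ge a_0/2$, we also have $S\le(1+2/a)^2\Pi^2\le C_1\Pi^2$. Therefore
$$\Delta\ge\sqrt{n_0/2C_1}-\tilde O(n^{3/2})\ge\eta,$$
which is a contradiction. The fixed point thus has $\Delta\ge\eta$ and $h=0$. ∎

Put $\gamma_c=\min(a_0,b_0)$ and $\ell=\ln(1/n)$. Equation (8) gives $n_c\le2e^{-\beta\gamma_c}$ and $-d\ln n_c/d\beta\ge\gamma_c$. Parts (ii) and (iii) therefore locate the transition for every $U>1$:
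$$\boxed{\,n_c(T_c)=n\,[1+O(n\ell^{C})],\qquad \lim_{n\to0}T_c\ln\frac1n=\gamma_c(U).}\tag{10}$$
For $U\le1$, part (i) gives $T_c\le n^c$, and we set $\gamma_c=0$. Well below $T_c$, any normal solution has $\mu>\mu_0$ by Eq. (7). Its pair response $\Pi/(1-U\Pi)$ from Eq. (5) has then passed through its pole and is negative.

We next determine which activation energy is the smaller. The inverse of $J(E)$ has the form $E=J^{-1}+R(J)$. Here $R(J)=\sum_{k\ge1}\kappa_{2k}J^{2k-1}$, and the $\kappa_{2k}$ are the free cumulants of $\epsilon+\epsilon'$. For $U>U_{\rm loc}$ this gives
$$b_0=U^{-1}-R(U^{-1})=\frac1{2U}-\frac1{8U^3}-\frac3{32U^5}-\frac7{64U^7}-\cdots.\tag{11}$$

All $\kappa_{2k}$ are nonnegative, by an argument of Lehner [14]. The $2k$th moment of $2(\epsilon+\epsilon')$ counts pairings of $2k$ points by chords of two colors, with no crossing between chords of equal color. Grouping the chords into connected components yields the moment–cumulant formula, with $4^k\kappa_{2k}$ equal to the number of connected diagrams.

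Since $R$ is analytic along $0\le J<J(2)$, Pringsheim's theorem shows that its series converges there. Hence $R$ is convex, and
$$R'\le J(2)^{-2}+1/J'(2^+)\simeq0.905<1 .$$
It follows that $b_0$ decreases strictly for $U>U_{\rm loc}$, whereas $a_0$ increases. We have $b_0=2a_0$ for $U\le U_{\rm loc}$ and $b_0\to0$ at large $U$, so the two cross exactly once. From Eq. (11), the crossing is at
$$U_{\rm pg}\simeq1.96,\qquad\gamma_c(U_{\rm pg})\simeq0.23,$$
and it is the unique maximum of $\gamma_c$.

The first term of Eq. (8) is asymptotic to $\sqrt{2/\pi}\,T^{3/2}e^{-a_0/T}$. Equation (10) therefore becomes
$$\frac{\gamma_c}{T_c}=\begin{cases}\ell-\frac32\ln(\ell/a_0)+\frac12\ln(2/\pi)+o(1),&1<U<U_{\rm pg},\\[2pt] \ell+o(1),&U\ge U_{\rm pg}.\end{cases}\tag{12}$$
Below $U_{\rm pg}$ the condensate is lost by breaking pairs. Above it, the condensate is lost by exciting immobile pairs. The leading term of Eq. (11) reproduces the dilute limit of Eq. (1).

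Equation (10) excludes an asymptotic law $T_c\sim n^\alpha$ for every $U>1$, including the couplings $U=2$ and $5$ of Ref. [10]. It also suggests why a small exponent was seen. The curve $b_0/\ell$ has logarithmic slope $1/\ell$, which lies between $0.2$ and $0.3$ for $0.007\lesssim n\lesssim0.036$.

## IV. Pseudogap and superfluid gap

Let $A=\hat A_{11}$ be the density of states and $f$ the Fermi function. By the Proposition, $A$ approaches the free band, which starts at $\omega=a>0$. Pairing is visible in the normalized occupied spectrum
$$A_{\rm occ}(\omega)=A(\omega)f(\omega)/n,$$
which is the quantity probed by photoemission. We speak of a pseudogap when a normal solution has, in the dilute limit, all of its occupied weight at a finite distance below the chemical potential.

**Theorem 2.** *Let $n\to0$ at fixed $U$. The following weak limits hold for any choice of solutions.*

*(i) Let $T=\gamma/\ln(1/n)$ with fixed $\gamma>\gamma_c$. All solutions are then normal. If $\gamma>B$, then $A_{\rm occ}\to\delta(\omega-\gamma)$. If $\gamma<B$, then*
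$$A_{\rm occ}\to\int d\epsilon\,\rho(\epsilon)w(\epsilon)\,\delta\Big(\omega+\frac{B-\gamma}2+1+\epsilon\Big).\tag{13}$$

*(ii) Let $U>U_{\rm pg}$, $T\ge n^c$ and $n_c(T)/n\to q<1$. For superfluid solutions, with $\xi=\epsilon-\mu_0$,*
$$A_{\rm occ}\to\int d\epsilon\,\rho(\epsilon)\Big[q\,w(\epsilon)\,\delta(\omega+\xi-b_0)+(1-q)\frac{U^2-1}{4\xi^2}\,\delta(\omega+\xi)\Big].\tag{14}$$

*Proof.* Equation (2) gives $G(\beta-x)/n=\int e^{x\omega}A_{\rm occ}\,d\omega$. For fixed $x\ge0$, the error in Eq. (6) divided by $n$ tends to zero in both cases. Convergence of these transforms implies weak convergence, by the continuity theorem for moment generating functions applied to $e^\omega A_{\rm occ}$. It remains to find the weights of the three terms in Eq. (6).

In case (i), Theorem 1 gives $m=0$, and Eq. (7) implies $\min(a,2a-B)\to\gamma$. If $\gamma>B$, then $a\to\gamma$ and $b\to2\gamma-B>\gamma$. The first term of Eq. (6) carries all the weight and concentrates at $\xi=a$. If $\gamma<B$, then $b\to\gamma$ and $a\to(\gamma+B)/2>\gamma$. The second term carries all the weight, which gives Eq. (13).

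In case (ii), $\mu=\mu_0+\tilde O(n)$. The first term is negligible because $a_0>b_0$, and Eq. (9) fixes the weights of the other two. ∎

The pseudogap thus occupies the interval $\gamma_c<\gamma<B$ and ends at the temperature $T^*\simeq B/\ln(1/n)$. Since $b_0=2a_0-B$, this interval is nonempty exactly when $b_0<a_0$, that is, for $U>U_{\rm pg}$. In the $(U,\gamma)$ plane, the superfluid, pseudogap and unpaired regions meet at the maximum of the critical line.

Two-body binding alone does not produce a pseudogap. For $1<U<U_{\rm pg}$ the condensed pairs are bound, and for $U>U_{\rm loc}$ local pairs are bound as well. The normal state above $T_c$ nevertheless consists of unpaired fermions.

The coincidence of the pseudogap onset with the maximum of $T_c$, observed near $U=2$ in Ref. [10], is therefore exact in the dilute limit. We do not claim quantitative accuracy at the density $n=0.125$ used there.

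Equation (14) describes how the superfluid gap forms. The pseudogap band keeps its upper edge at $-(a_0-b_0)$. Its weight $q\simeq e^{-b_0(\beta-1/T_c)}$ is transferred to a second band whose upper edge lies at $-a_0$. Two distinct gap scales, which were discussed for the three-dimensional gas in Ref. [15], thus also occur with a purely local self-energy.

## V. Summary

We have determined the low-density phase diagram of the infinite-dimensional attractive Hubbard model from the exact DMFT equations. For $U>D$, the critical temperature is given by Eqs. (8) and (10), and the order parameter by Eq. (9). The pseudogap exists for $U>U_{\rm pg}\simeq1.96D$ and has the line shape (13).

These results are asymptotic at fixed $U$. They cover every solution with $T\ge n^c$, but we have not proved that the solution is unique. For $U\le D$ we have obtained only an upper bound on $T_c$. The logarithm relies on the immobility of uncondensed pairs and is not expected in three dimensions.

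## Appendix

We prove the Proposition. Choosing $c$ small ensures that every $\tilde O(\sqrt n)$ quantity below tends to zero.

### 1. Initial bounds

Let $Q=(n_\downarrow c_\uparrow,-n_\uparrow c_\downarrow^\dagger)^T$ and $\hat I(\tau)=\langle T_\tau Q(\tau)Q^\dagger(0)\rangle$. Applying the equation of motion to both time arguments gives the standard identity
$$\hat G=\hat{\mathcal G}+\hat{\mathcal G}\hat{\mathcal T}\hat{\mathcal G},\qquad\hat{\mathcal T}=Un\sigma_z-U\Delta\sigma_x+U^2\hat I.\tag{A1}$$
Because $\langle\{Q_j,Q_j^\dagger\}\rangle=n$, the Lehmann representation gives $|I_{jk}(\tau)|\le n$. We also have $\Delta^2\le\langle P^\dagger P\rangle\le n$ and $\|\hat{\mathcal G}\|,\|\hat G\|\le1/|\nu|$. The series
$$\hat\Sigma=\hat{\mathcal G}^{-1}-\hat G^{-1}=\hat{\mathcal T}-\hat{\mathcal T}\hat{\mathcal G}\hat{\mathcal T}+\cdots\tag{A2}$$
therefore converges. Its diagonal entries are $\tilde O(n)$, and its off-diagonal entries are $\tilde O(\sqrt n)$.

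Self-consistency can be written in the lattice form
$$\hat G=\int d\epsilon\,\rho(\epsilon)\,[-i\nu+\xi\sigma_z+h\sigma_x-\hat\Sigma]^{-1}.\tag{A3}$$
Indeed, both sides solve $X^{-1}=Y-t^2\sigma_zX\sigma_z$ with $Y=-i\nu-\mu\sigma_z+h\sigma_x-\hat\Sigma$. For $\nu>0$ we have $\operatorname{Im}Y<0$, and this equation then has exactly one solution with $\operatorname{Im}X>0$ [16, Theorem 2.1].

Put $g(\tau)=\int\rho\,k_\tau(\xi)\,d\epsilon$. We expand Eq. (A3) in $h\sigma_x-\hat\Sigma$ and sum over frequencies, using $T\sum_\nu\nu^{-2}=\beta/4$. This gives
$$\sup|G-g|=\tilde O(n),\qquad s:=|h|+\sup|F|=\tilde O(\sqrt n).$$
In particular $g(\beta)=\tilde O(n)$. Since $g(\beta)\ge cT^{3/2}\min(1,e^{-\beta a})$, we obtain $e^{-\beta a}=\tilde O(n)$ and $a\ge T$.

### 2. Reference chain

As reference in Eq. (4) we take an open chain with sites $0,\dots,L$, where $L=\lceil\Lambda^3\rceil$. It has hopping $t$ and chemical potential $\mu$, and the interaction acts only on site $0$. Let $K$ be its Hamiltonian, including the term $-\mu N$.

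The end-site spectral measure of a free $L$-site chain has the same first $2L-1$ moments as $\rho$. The function $k_\tau$ is analytic and bounded by one for $|\operatorname{Im}\omega|\le\pi/2\beta$. Polynomial approximation then shows that the chain hybridization differs from $t^2g$ by at most $C\beta e^{-cL/\beta}=\tilde O(n^2)$. Similarly, the vacuum propagator at site $0$ is $p(\tau)+\tilde O(n^2)$, where
$$p(\tau)=\int\rho\,e^{-\tau\xi}d\epsilon\le e^{-a\tau}.$$

The perturbation $W$ thus consists of a number-conserving part of size $\tilde O(n)$, and of pair creation and annihilation parts of size $\tilde O(s)$. Equation (4) shows that the occupation of site $0$ in the unperturbed chain is $\tilde O(n)$.

Let $Z_{jk}$ be the trace of $e^{-\beta K}$ over states with $j$ up and $k$ down fermions. Then $Z_{10}\le(L+1)e^{-\beta a}=\tilde O(n)$.

Hopping on an open chain preserves the order of fermions of equal spin, a fact also used in Ref. [17]. Only the leftmost fermion of each spin can occupy site $0$. In the ordered basis, $K$ is therefore a principal submatrix of a Hamiltonian for distinguishable particles of which only two interact. The min–max principle gives
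$$Z_{j0}\le Z_{10}^{\,j},\qquad Z_{jk}\le Z_{11}Z_{10}^{\,j+k-2}\quad(j,k\ge1).\tag{A4}$$

In the $(1,1)$ sector the interaction has rank one. If $b_L$ is the lowest level, all other levels are at least $2a$, and $Z_{11}\le e^{-\beta b_L}+Z_{10}^2$.

For $U\le U_{\rm loc}$ we have $b_L\ge2a$, since the semi-infinite chain has no bound state. For $U>U_{\rm loc}$, the same polynomial approximation applies to the secular equation $UJ=1$. It shows that the lowest level has energy $b+O(e^{-cL})$ and double occupancy $\zeta+O(e^{-cL})$ on site $0$. By Eq. (A4), the occupation of site $0$ is then at least $c\,e^{-\beta b_L}/(1+e^{-\beta b_L})$, so $e^{-\beta b}=\tilde O(n)$.

In both cases,
$$\operatorname{Tr}_{N\ge1}e^{-\beta K}=\tilde O(n),\qquad\operatorname{Tr}_{N\ge3}e^{-\beta K}=\tilde O(n^2).\tag{A5}$$

A time-ordered trace decomposes into histories of the particle number $N(\tau)$. Hölder's inequality and Eq. (A5) give the following rule.

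> Histories with $N\ge1$ on a given set of times of total length $u$ contribute $\tilde O(n^{u/\beta})$, multiplied by the sizes of the insertions of $W$.

### 3. The correlator $\hat I$

We show that, for $0<u<\beta$,
$$I_{12}(u)=\tilde O(ns),\qquad I_{11}(u)=p(\beta-u)\,[\Delta^2+\zeta e^{-bu}]+\tilde O(n^{1+u/\beta}).\tag{A6}$$
The operators $Q_1=-c_\downarrow^\dagger P$ and $Q_2^\dagger=-n_\uparrow c_\downarrow$ vanish unless $N\ge2$, and they leave $N\ge1$. The denominator in Eq. (4) and the partition function of the chain are both $1+\tilde O(n)$.

The lowest-order term of $I_{12}$ contains one pair-creation insertion. Every downward step of $N$ is then made by $Q_1$ or $Q_2^\dagger$, so the chain is never empty. This term is $\tilde O(ns)$ by the rule, and the higher orders are $\tilde O(ns)$ by their size.

For $I_{11}$, three kinds of terms must be examined. All others are $\tilde O(n^2)$.

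*No insertion.* The history with $N=2$ on $(0,u)$ and $N=1$ on $(u,\beta)$ gives
$$p(\beta-u)\,[\zeta e^{-bu}+O(e^{-2au})]+\tilde O(n^2).$$
The remainder is $\tilde O(n^{1+u/\beta})$, because $e^{-a\beta-au}$ is. The other histories have $N\ge3$ on $(0,u)$ and $N\ge2$ elsewhere. They are $\tilde O(n^{1+u/\beta})$ by Hölder's inequality and Eq. (A5).

*One number-conserving insertion.* Just after time $0$ we have $N\ge2$, and only one annihilation operator is available before time $u$. Thus $N\ge1$ on $(0,u)$, and the term is $\tilde O(n^{1+u/\beta})$.

*One pair creation and one pair annihilation.* Histories with $N\ge1$ throughout $(0,u)$ give $\tilde O(s^2n^{u/\beta})$. In the only other history the chain is emptied and refilled inside $(0,u)$. Both annihilation operators then precede both creation operators, and a single down fermion propagates on $(u,\beta)$.

The trace for this history factorizes into $p(\beta-u)$ and two vacuum amplitudes, up to $\tilde O(n^2)$. One amplitude destroys the pair created by $P^\dagger(0)$. The other creates the pair destroyed by $P(u)$. Their durations $y$ and $y'$ are restricted by $y+y'<u$.

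The integrands of these amplitudes are bounded by $\tilde O(n^{y/\beta})$ and $\tilde O(n^{y'/\beta})$, multiplied by the insertions. Replacing the restriction by $y,y'<\beta$ therefore costs $\tilde O(s^2n^{u/\beta})$. Each unrestricted amplitude is the first-order term of $\langle P^\dagger\rangle$ or $\langle P\rangle$ for the history that contains the vacuum, so it equals $\Delta+\tilde O(ns)$. The pair insertions are even, and no sign arises. We obtain $p(\beta-u)\Delta^2$, which completes the proof of Eq. (A6).

### 4. Self-energy and Green's function

Equation (3) gives $\mathcal G_{12}=\tilde O(s)$. It also shows that $\mathcal G_{22}(i\nu)$ is the transform of $p(\beta-u)$, up to $\tilde O(n)$.

We insert Eq. (A6) into Eq. (A2). The term $-U^2\Delta^2\mathcal G_{22}$ cancels the $\Delta^2$ term of $U^2I_{11}$. Uniformly in $\nu$, this leaves
$$\Sigma_{12}=-U\Delta+\tilde O(ns),\qquad\Sigma_{11}=Un+\int_0^\beta e^{i\nu u}\sigma(u)\,du+\tilde O(n^2),$$
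where
$$\sigma(u)=U^2\zeta\,p(\beta-u)e^{-bu}+\tilde O(n^{1+u/\beta}).$$
In particular, $\sigma=\tilde O(n)$.

Equation (A3) now yields
$$F(i\nu)=m\int\frac{\rho\,d\epsilon}{\nu^2+\xi^2}+\tilde O(ns/\nu^2).$$
Summing over frequencies gives $s\le\tilde O(|\Delta|+|h|)+\tilde O(ns)$, and hence $s=\tilde O(|\Delta|+|h|)$. In particular, $F\equiv0$ when $\Delta=h=0$. Since $\int\rho\tanh(\beta\xi/2)/(2\xi)\,d\epsilon=\Pi+\tilde O(n)$, the same sum gives Eq. (5).

The diagonal entry of Eq. (A3) is
$$G(i\nu)=\int d\epsilon\,\rho\Big[\frac1{\xi-i\nu}+\frac{\Sigma_{11}}{(\xi-i\nu)^2}-\frac{m^2}{(\xi-i\nu)^2(\xi+i\nu)}\Big]+\tilde O(n^2/\nu^2).$$
We transform it to the time $\tau=\beta-x$, dropping errors $\tilde O(n^{1+\tau/\beta})$.

The first term gives $p(\tau)$, which is the first term of Eq. (6).

In the third term, the pole at $i\nu=-\xi$ gives $m^2e^{-x\xi}/4\xi^2$. The double pole gives $\tilde O(m^2e^{-a\tau})$, which is within the error.

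The second term is an antiperiodic convolution of $\Sigma_{11}$ with the kernel $vp(v)+\tilde O(ne^{-av})$, which is $\tilde O(n^{v/\beta})$. The Hartree term and the remainder in $\sigma$ therefore contribute within the error. So does the range $u>\tau$, where the kernel has argument $\beta+\tau-u\ge\tau$. What remains is
$$U^2\zeta\int_0^\tau v\,p(v)\,p(x+v)\,e^{-b(\tau-v)}\,dv .$$
If $\zeta\ne0$, then $2a-b=B>0$, and extending the integral to infinity costs $\tilde O(e^{-a\beta-a\tau})$. The extended integral equals
$$U^2\zeta\,e^{-\beta b}\iint\frac{\rho(\epsilon)\rho(\epsilon')\,e^{x(b-\xi)}}{(\xi+\xi'-b)^2}\,d\epsilon\,d\epsilon' .$$
Since $\xi+\xi'-b=2+B+\epsilon+\epsilon'$, this is the second term of Eq. (6). ∎

## References

1. J. P. Gaebler *et al.*, Nat. Phys. **6**, 569 (2010).
2. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989); A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
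3. J. K. Freericks, M. Jarrell and D. J. Scalapino, Phys. Rev. B **48**, 6302 (1993).
4. M. Keller, W. Metzner and U. Schollwöck, Phys. Rev. Lett. **86**, 4612 (2001); arXiv:cond-mat/0109343.
5. M. Capone, C. Castellani and M. Grilli, Phys. Rev. Lett. **88**, 126403 (2002).
6. A. Toschi, M. Capone and C. Castellani, Phys. Rev. B **72**, 235118 (2005).
7. A. Garg, H. R. Krishnamurthy and M. Randeria, Phys. Rev. B **72**, 024517 (2005).
8. J. Bauer, A. C. Hewson and N. Dupuis, Phys. Rev. B **79**, 214518 (2009); S. Sakai *et al.*, arXiv:1507.06409.
9. A. Privitera, M. Capone and C. Castellani, arXiv:0909.1298; A. Privitera and M. Capone, arXiv:1112.0587.
10. A. Koga and P. Werner, arXiv:1106.4559.
11. R. Micnas, J. Ranninger and S. Robaszkiewicz, Rev. Mod. Phys. **62**, 113 (1990).
12. M. Keller, W. Metzner and U. Schollwöck, Phys. Rev. B **60**, 3499 (1999).
13. E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937); P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).
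14. F. Lehner, arXiv:math/0110030.
15. R. Watanabe, S. Tsuchiya and Y. Ohashi, Phys. Rev. A **82**, 043630 (2010).
16. J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086 (2007).
17. J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U. Baranger, arXiv:cond-mat/0412771.
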